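\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\DC}{\mathbb C}
\newcommand{\DR}{\mathbb R}
\newcommand{\DQ}{\mathbb Q}
\newcommand{\DZ}{\mathbb Z}
\newcommand{\hS}{\widehat S}
\newcommand{\hM}{\widehat M}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Blocks in indefinite type]{The block decomposition of category $\CO$ for Kac--Moody algebras of indefinite type}
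\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational blocks of category $\CO$, in particular the integral ones, for every symmetrizable Kac--Moody algebra of indefinite type, and all blocks for the hyperbolic algebras. Suppose that the Cartan matrix has rank at least four. Then, apart from fixed points of the Weyl group, two rational weights are linked if and only if they differ by an element of the root lattice and have the same Casimir eigenvalue. In rank three there are exceptions, which we describe by Hilbert symbols. We also show that the center of the deformation of such a large block is a power series ring in the Casimir operator.
\end{abstract}

\maketitle

\section{Introduction}

The study of the category $\CO$ of a symmetrizable Kac--Moody algebra begins with its decomposition into blocks. Kac and Kazhdan \cite{KK79} determined when a simple module occurs in a Verma module. Deodhar, Gabber and Kac \cite{DGK82} deduced that the blocks correspond to the classes of the equivalence relation generated by these occurrences. This gives generators for the relation, but not its classes. In finite and affine type the classes are easily read off. In this paper we take up the problem of determining them in indefinite type.

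Let $Q$ be the root lattice and $\rho$ a Weyl vector. The generating relation joins two weights $\lambda$ and $\mu$ if $\lambda-\mu$ is a multiple of a root and $|\lambda+\rho|^2=|\mu+\rho|^2$. The last equation says that the Casimir operator has the same eigenvalue for both weights. A class is called \emph{critical} if imaginary roots occur in it.

A non-critical class is an orbit of the integral Weyl group. Fiebig computed the center of the corresponding deformed block and described the block in terms of this group \cite{Fie03,Fie06}. Such orbits also govern the modules whose highest weights stay inside the shifted Tits cone \cite{DGK82}. In affine type the imaginary roots matter only at the critical level, where they contribute translations along a line. In indefinite type they fill an open cone, and one faces a connectivity problem for the lattice points on a quadric. As far as we know, it has not been determined which classes are critical or what the critical classes are, even for the integral weights of $E_{10}$. (See \cite{Gor26} for the Kac--Kazhdan criterion for superalgebras, and \cite{PT25} for a study of the equation $|\lambda+\rho|^2=|\mu+\rho|^2$ for some Borcherds algebras.)

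Our main result, Theorem \ref{thm-main}, solves this problem for rational weights. If the Cartan matrix has rank at least four, and if $\lambda+\rho$ and $\mu+\rho$ are rational and not fixed by the Weyl group, then $L(\lambda)$ and $L(\mu)$ lie in the same block if and only if
\[
\lambda-\mu\in Q\quad\text{and}\quad|\lambda+\rho|^2=|\mu+\rho|^2 .
\]
Three imaginary roots always suffice to link them. In particular all these blocks are critical, including the block of the trivial module. In rank three non-critical classes do occur, and we give an arithmetic criterion for them. For hyperbolic algebras, which include those of rank two, we treat all complex weights (Theorem \ref{thm-hyp}). Irrational weights of non-hyperbolic algebras are not covered. Finally, we deform the highest weights and use the congruences along the Kac--Kazhdan hyperplanes to show that the Casimir operator generates the center of each of the large deformed blocks (Theorem \ref{thm-center}).

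The proof rests on a plane that is spanned by two real roots and passes through the interior of the imaginary cone. The corresponding dihedral group can push two weights apart in such a way that their difference becomes an imaginary root. This works as soon as the two weights satisfy a sign condition. Weights with the required signs are provided by Pell's equation and by strong approximation.

\section{Kac--Moody algebras and the category $\CO$}

This section fixes our notation and states the known results on blocks in the form in which we use them. For the structure theory we follow \cite{Kac90}.

\subsection{Kac--Moody algebras of indefinite type}

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable, symmetrizable generalized Cartan matrix of indefinite type. Let $\fg\supset\fb\supset\fh$ be the complex Kac--Moody algebra with its Borel and Cartan subalgebras. We write $\alpha_i$ for the simple roots, $Q$ for the root lattice, $W$ for the Weyl group and $\Delta_+^\im$ for the set of positive imaginary roots. We normalize the invariant form on $\fh^*$ such that $(\alpha_i,\alpha_i)\in2\DZ_{>0}$, and we set $|y|^2=(y,y)$. The form is non-degenerate on $\fh^*$ and integral on $Q$.

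Let $E=Q\otimes\DR\subset\fh^*$. Coordinates, support and height of a vector in $E$ refer to the basis of simple roots, and $E_+$ is the cone of vectors with non-negative coordinates. We call $\xi\in E$ \emph{antidominant} if $(\xi,\alpha_i)\le0$ for all $i$. We need the following facts from \cite[Proposition 3.12, Theorem 4.3, \S\S5.2--5.7]{Kac90}.

\begin{enumerate}
\item[(F1)] The open cone $\CK$ of all $\xi\in E$ with positive coordinates and $(\xi,\alpha_i)<0$ for all $i$ is non-empty.
\item[(F2)] If $\xi$ is antidominant, then $w\xi-\xi\in E_+$ for all $w\in W$.
\item[(F3)] $\Delta_+^\im$ is the union of the $W$-orbits of the non-zero antidominant elements of $Q\cap E_+$ with connected support. A root $\gamma$ is imaginary if and only if $|\gamma|^2\le0$. A root with $|\gamma|^2=0$ exists if and only if $A$ has a principal submatrix of affine type.
\end{enumerate}

Let $E_0$ be the radical of the form on $E$. The space $\ol E=E/E_0$ has dimension $\rk A$, and we denote its signature by $(r,s)$. By (F1) we have $s\ge1$ and $E_0\cap E_+=\{0\}$.

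\begin{lemma}\label{lem-sig}
If $|I|\ge3$, then $r\ge2$. In particular $\rk A\ge 3$.
\end{lemma}

\begin{proof}
Rescale three simple roots to unit vectors, with inner products $-c_1,-c_2,-c_3\le0$. If some $c_j<1$, then two of them span a positive definite plane. Otherwise their Gram determinant $1-2c_1c_2c_3-c_1^2-c_2^2-c_3^2$ is negative, so their span has signature $(2,1)$.
\end{proof}

\subsection{The Kac--Kazhdan theorem and the blocks}

Let $\CO$ be the category of locally $\fb$-finite weight modules over $\fg$. We shift all highest weights by $\rho$, so that $M_y$ denotes the Verma module $M(y-\rho)$ for $y\in\fh^*$.

\begin{definition}
Two points $y,y'\in\fh^*$ are \emph{adjacent} if $|y|^2=|y'|^2$ and $y-y'$ is a non-zero integral multiple of a root. If this root is imaginary, we speak of an \emph{imaginary edge}. The connected components of the resulting graph are the \emph{linkage classes}. A linkage class is \emph{critical} if it contains an imaginary edge.
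\end{definition}

\begin{theorem}[\cite{KK79}, \cite{DGK82}, see also {\cite[\S2]{Fie06}}]\label{thm-KK}
\leavevmode
\begin{enumerate}
\item If $y$ and $y'$ are adjacent and $y-y'\in E_+$, then $M_{y'}$ embeds into $M_y$. If there is no such $y'$, then $M_y$ is simple.
\item The blocks of $\CO$ correspond to the linkage classes. The block of a class $\Lambda$ has the simple objects $L(y-\rho)$ with $y\in\Lambda$.
\end{enumerate}
\end{theorem}

For $x\in\fh^*$ let $W(x)$ be the group generated by the reflections $s_\alpha$ in the real roots with $\langle x,\alpha^\vee\rangle\in\DZ$. It depends only on $x+Q$. The edges in $x+Q$ that belong to real roots are given by these reflections. So a non-critical class in $x+Q$ is a $W(x)$-orbit.

\subsection{Casimir classes}\label{sec-Cas}

The Casimir operator $\Omega$ acts on $M_y$ by $|y|^2-|\rho|^2$. The \emph{Casimir class} of $x$ is
\[
C(x)=\{y\in x+Q\mid |y|^2=|x|^2\}.
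\]
It is a union of linkage classes. We call $x$ and $C(x)$ \emph{rational} if $(x,Q)\subset\DQ$. We call $x$ \emph{invariant} if $(x,Q)=0$, i.e.\ if $x$ is fixed by $W$. The set of non-invariant points of a Casimir class $C$ is denoted by $C^\circ$.

Suppose that $x$ is rational and $(x,E_0)=0$. Let $\ol Q$ be the image of $Q$ in $\ol E$. Each $y\in C(x)$ defines a linear form on $\ol E$, which is represented by a vector $\ol y\in\ol Q\otimes\DQ$. The map $y\mapsto\ol y$ sends $C(x)$ onto
\[
\{z\in\ol x+\ol Q\mid|z|^2=|\ol x|^2\}.
\]

\begin{definition}
A rational Casimir class $C(x)$ is \emph{timelike} if $(x,E_0)=0$, $s=1$ and $|\ol x|^2<0$. In this case the vectors $\ol y$ lie on a hyperboloid of two sheets. A timelike class is \emph{one-sided} if they all lie on the same sheet.
\end{definition}

\section{The imaginary cone}

Here we construct the planes that will produce imaginary edges. The relation between the imaginary cone and dihedral reflection subgroups is studied in depth in \cite{Dye12,DHR16}. Proposition \ref{prop-interior} is close to the fact that an infinite irreducible Coxeter group is the parabolic closure of two reflections \cite{CM13}. We give direct proofs of what we need.

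\subsection{An open cone of imaginary roots}

Let $\CZ$ be the convex hull of $W\CK$. It is an open, convex, $W$-stable cone, and by (F2) its elements have positive coordinates. We denote its closure by $\ol\CZ$.

\begin{lemma}\label{lem-cone}
\leavevmode
\begin{enumerate}
\item We have $\CZ\cap Q\subset\Delta_+^\im$.
\item We have $(\xi,v)<0$ for all $\xi\in\CZ$ and $v\in\ol\CZ\setminus\{0\}$.
\item Each antidominant $\xi$ with positive coordinates lies in $\CZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of minimal height in the orbit of $\gamma\in\CZ\cap Q$ is antidominant with support $I$, so (1) follows from (F3). For (2) we may assume $\xi=w\xi_0$ with $\xi_0\in\CK$. Then $(\xi,v)=(\xi_0,w^{-1}v)<0$, as $w^{-1}v\in E_+\setminus\{0\}$.

For (3) let $J=\{j\mid(\xi,\alpha_j)=0\}$, which is a proper subset of $I$. Let $J'$ be a connected component of $J$, and let $\xi'$ be the part of $\xi$ supported on $J'$. For $j\in J'$ we have $(\xi',\alpha_j)=-(\xi-\xi',\alpha_j)\ge0$. As $I$ is connected, one of these inequalities is strict. So $J'$ is of finite type by \cite[Theorem 4.3]{Kac90}.

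Hence the parabolic subgroup $W_J$ is finite, and the span of the $\alpha_j$ with $j\in J$ contains a vector $\eta$ with $(\eta,\alpha_j)<0$ for all $j\in J$. For small $t>0$ we have $\xi+t\eta\in\CK$. The average of this vector over $W_J$ is $\xi$.
\end{proof}

\subsection{Root planes}\label{sec-planes}

A \emph{root plane} is a subspace $H\subset E$ spanned by two real roots $\alpha,\beta$ with $(\alpha,\beta)^2>|\alpha|^2|\beta|^2$. It has signature $(1,1)$.

Root planes exist. Indeed, there are positive real roots $\beta$ of arbitrarily large height. For these, $(\beta,\xi)$ is unbounded if $\xi\in\CK$. So $(\beta,\alpha_i)$ is unbounded for some $i$, while $|\beta|^2$ takes finitely many values.

The element $g=s_\alpha s_\beta$ fixes $H^\perp\subset\fh^*$ pointwise. On $H$ it has determinant $1$ and trace $\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle-2$, which is an integer $\ge3$. So its eigenvalues on $H$ are $\eps^{\pm1}$ with $\eps>1$ irrational. The eigenvectors $v_\pm$ are isotropic and span irrational lines. Hence:
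\begin{equation}\label{eq-irr}
\text{a non-zero rational linear form on $H$ vanishes on neither $v_+$ nor $v_-$.}
\end{equation}

Let $\xi\in\CK\cap Q$. As $(\xi,\alpha)\neq0$, we have $(\xi,v_\pm)\ne0$. So $\eps^{-k}g^{\pm k}\xi$ converges to a non-zero multiple of $v_\pm$ for $k\to\infty$. By Lemma \ref{lem-cone}(2) we can therefore normalize such that
\[
v_\pm\in\ol\CZ,\qquad(v_+,v_-)=-1.
\]
For $y\in\fh^*$ and $k\in\DZ$ we then have
\begin{equation}\label{eq-g}
g^ky=y_0-\eps^k(y,v_-)\,v_+-\eps^{-k}(y,v_+)\,v_-,
\end{equation}
where $y_0$ is the projection of $y$ to $H^\perp$. We set
\[
H^+=\DR_{>0}v_++\DR_{>0}v_-=\{\xi\in H\cap E_+\mid|\xi|^2<0\}.
\]
We have $H^+\subset\ol\CZ$ and $(wH)^+=wH^+$ for $w\in W$.

\subsection{Interior planes}

We call a root plane $H$ \emph{interior} if $H^+\subset\CZ$. By convexity it suffices that $H^+$ meets $\CZ$.

\begin{proposition}\label{prop-interior}
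There exists an interior plane.
\end{proposition}

\begin{proof}
Consider the pairs $(H,\xi)$ consisting of a root plane and an antidominant $\xi\in H^+$. Such pairs exist: take any root plane $H$ and $\xi\in H^+\cap Q$, and conjugate $\xi$ to an element of minimal height. Choose a pair for which the support $J$ of $\xi$ is maximal. By Lemma \ref{lem-cone}(3) it suffices to show that $J=I$. So suppose that $J\neq I$.

By \eqref{eq-irr}, both $v_+$ and $v_-$ have support $J$. Up to sign, a real root in $H$ has the form $\gamma=cv_+-c'v_-$ with $c,c'>0$. For large $k$ the roots
\[
\alpha=g^k\gamma=c\eps^kv_+-c'\eps^{-k}v_-,\qquad\beta=-g^{-k}\gamma=-c\eps^{-k}v_++c'\eps^kv_-
\]
are positive with support $J$. They satisfy $(\alpha,\beta)<0$ and $(\alpha,\beta)^2>|\alpha|^2|\beta|^2$, and we have $\xi=t\alpha+t'\beta$ with $t,t'>0$.

Choose $i\notin J$ connected to $J$ in the Dynkin diagram. Then $n=-\langle\alpha,\alpha_i^\vee\rangle$ and $n'=-\langle\beta,\alpha_i^\vee\rangle$ are positive. By symmetry we may assume $t'n'\le tn$. Let $\beta'=s_{\alpha_i}\beta=\beta+n'\alpha_i$. As $(\alpha,\beta')<(\alpha,\beta)$, the roots $\alpha$ and $\beta'$ span a root plane $H'$. It contains
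\[
\xi'=t\alpha+t'\beta'=\xi+t'n'\alpha_i.
\]
For $j\ne i$ we have $(\xi',\alpha_j)\le(\xi,\alpha_j)\le0$. Moreover $\langle\xi',\alpha_i^\vee\rangle=t'n'-tn\le0$. So $\xi'$ is antidominant, and $|\xi'|^2\le(\xi',\xi)\le|\xi|^2<0$. Hence $\xi'\in H'^+$. Its support is $J\cup\{i\}$, which contradicts the choice of $J$.
\end{proof}

\begin{lemma}\label{lem-generic}
Let $y_1,\dots,y_n\in\fh^*$ be non-invariant. Then there is an interior plane that is orthogonal to none of them.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $H$ be an interior plane, and let $\xi\in H^+$ satisfy $(y_j,\xi)\neq0$ for all $j<n$. The root planes span a $W$-stable subspace that contains a simple root. As $I$ is connected, this subspace is $E$. So there is a root plane $H'$, with data $g',\eps',v'_\pm$, that is not orthogonal to $y_n$.

By Lemma \ref{lem-cone}(2) we have $(\xi,v'_\pm)\ne0$. So by \eqref{eq-g} each of the functions $k\mapsto(y_j,g'^k\xi)$ is a linear combination of $1$, $\eps'^k$ and $\eps'^{-k}$, which is non-constant for $j=n$. For $j<n$ it is non-zero at $k=0$. Hence all these functions are non-zero for large $k$, and the plane $g'^kH$ has the required property.
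\end{proof}

\section{Lattice points on quadrics}

In this section $V$ is a non-degenerate quadratic space over $\DQ$ of signature $(r,s)$ with $r\ge2$ and $s\ge1$. We fix a lattice $L\subset V$ of full rank and a non-zero $x\in V$, and we set
\[
N=|x|^2,\qquad X=\{y\in x+L\mid|y|^2=N\}.
\]
If $s=1$, the non-zero vectors $v\in V_\DR$ with $|v|^2\le0$ form two connected components, which we call \emph{halves}. Two non-proportional vectors in the same half have negative inner product.

\subsection{Directions at infinity}

\begin{lemma}\label{lem-null}
Let $y,y'\in V_\DR$ be linearly independent, and suppose that the form takes both signs on $y^\perp$. Then there is an isotropic $u\in V_\DR$ with $(y,u)>0$ and $(y',u)>0$.
\end{lemma}

\begin{proof}
The space $y^\perp$ is spanned by its isotropic vectors outside $\DR y$. So one of them, $u_0$, satisfies $(y',u_0)>0$. The isotropic cone is smooth at $u_0$, and $(y,\cdot)$ is non-zero on its tangent space $u_0^\perp$. Hence we find $u$ close to $u_0$.
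\end{proof}

The next statement is a weak form of equidistribution that has an elementary proof.

\begin{proposition}\label{prop-dense}
Let $u\in V_\DR$ be non-zero and isotropic. If $s=1$ and $N\le0$, assume that $u$ and $x$ lie in the same half. Then there are $y_k\in X$ and $t_k>0$ with $t_k\to0$ and $t_ky_k\to u$.
\end{proposition}

\begin{proof}
The set of such limits is closed, so we may perturb $u$. In particular we can assume $u\notin\DR x$. There is an isotropic $u'$ with
\begin{equation}\label{eq-uu}
(x,u')(u,u')>0.
\end{equation}
If $s\ge2$ or $N>0$, this follows from Lemma \ref{lem-null}. Otherwise we take $u'$ in the half of $x$, proportional to neither $x$ nor $u$.

We claim that after a small perturbation $u$ and $u'$ span $P_\DR$ for an anisotropic rational plane $P\subset V$. Approximate $u+u'$ and $u-u'$ by orthogonal vectors $e,f\in V$. If $-|e|^2|f|^2$ is not a square, then $e$ and $f$ span an anisotropic plane. Otherwise choose a non-isotropic $f'\in V$ orthogonal to $e$ and $f$, and replace $f$ by $f+f'/k$ for a large integer $k$. Up to squares, $-|e|^2|f+f'/k|^2$ equals $c^2k^2+c'$ with fixed non-zero integers $c,c'$. This is not a square for large $k$, and the claim follows.

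Now $P$ can be identified with a real quadratic field $F$, in such a way that the form is a multiple of the norm. Let $\pi\colon V\to P$ be the orthogonal projection and $R$ the ring of integers of $F$. Choose an integer $D\geq1$ with $DR\,\pi(\DZ x+L)\subset L$. Then choose a totally positive unit $\eta\ne1$ with $\eta\equiv1\bmod DR$.

Multiplication by $\eta$ on $P$, extended by the identity on $P^\perp$, is an isometry $h$ that preserves $x+L$. After inverting $h$ if necessary, we have $hu=\kappa u$ and $hu'=\kappa^{-1}u'$ with $\kappa>1$. Then $h^kx\in X$, and $\kappa^{-k}h^kx$ converges to $\frac{(x,u')}{(u,u')}u$. By \eqref{eq-uu} this is a positive multiple of $u$.
\end{proof}

\subsection{The two sheets}

Now let $s=1$ and $N<0$. We have to decide whether $X$ meets the sheet that does not contain $x$. This is an instance of the theory of spinor exceptions (cf.\ \cite{Kne61,CTX09}), and we adapt the classical argument.

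We write $V_p$ and $L_p$ for the $p$-adic completions, $(\cdot,\cdot)_p$ for the Hilbert symbol, $\theta$ for the spinor norm and $O'$ for its kernel in $\SO$. We use the following results from \cite[91:6, 101:8, 104:4]{OM63}.
\begin{enumerate}
\item[(S1)] For a non-degenerate space $U$ of dimension $\ge3$ over $\DQ_p$, the map $\theta\colon\SO(U)\to\DQ_p^\times/(\DQ_p^\times)^2$ is surjective.
\item[(S2)] The map $\theta\colon\SO(V)\to\DQ^\times/(\DQ^\times)^2$ is surjective.
\item[(S3)] Let $\Sigma$ be a finite set of primes and let $\varphi_p\in O'(V_p)$ for $p\in\Sigma$. Then there is $\sigma\in O'(V)$ that is arbitrarily close to $\varphi_p$ for $p\in\Sigma$ and satisfies $\sigma L_p=L_p$ for $p\notin\Sigma$.
\end{enumerate}

\begin{proposition}\label{prop-sheets}
Suppose that $s=1$ and $N<0$.
\begin{enumerate}
\item If $\dim V\ge4$, then $X$ meets both sheets.
\item Let $\dim V=3$, and let $d>0$ be the determinant of the plane $x^\perp$. For a vector $y$ set $e(y)=2N(N+(x,y))$. Then $X$ meets both sheets if and only if there are a prime $p$ and $y\in x+L_p$ with
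\[
|y|^2=N,\qquad e(y)\ne0,\qquad(e(y),-d)_p=-1.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $X$ meets both sheets under the following assumption.
\begin{enumerate}
\item[$(*)$] There is a rational $c<0$ such that for each prime $p$ there is $\varphi_p\in\SO(V_p)$ with $\theta(\varphi_p)=c$ and $\varphi_px\in x+L_p$.
\end{enumerate}
By (S2) there is $\varphi\in\SO(V)$ with $\theta(\varphi)=c$. Let $\Sigma$ be the set of primes with $x\notin L_p$ or $\varphi x\notin L_p$. Apply (S3) to the elements $\varphi_p\varphi^{-1}$. We obtain $\sigma\in O'(V)$ with $\sigma\varphi x\in x+L_p$ for all $p$, so $\sigma\varphi x\in X$. A reflection $s_v$ interchanges the sheets exactly if $|v|^2<0$. As $\theta(\sigma\varphi)=c<0$, the isometry $\sigma\varphi$ interchanges them.

If $\dim V\ge4$, then by (S1) the assumption $(*)$ holds with $c=-1$ and $\varphi_p\in\SO(x^\perp\otimes\DQ_p)$. This proves (1).

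Let $\dim V=3$. The form on $x^\perp$ is a multiple of the norm form of $\DQ(\sqrt{-d})$. So the spinor norms of $\SO(x^\perp\otimes\DQ_p)$ are the elements $c$ with $(c,-d)_p=1$. Suppose that a prime $p_0$ and a vector $y$ as in (2) are given. By \cite[Chapter III, Theorem 4]{Ser73} there is a rational $c<0$ with $(c,-d)_{p_0}=-1$ and $(c,-d)_p=1$ for all other primes. For $p\ne p_0$ we can then take $\varphi_p\in\SO(x^\perp\otimes\DQ_p)$. At $p_0$ the rotation $s_{x+y}s_x$ maps $x$ to $y$ and has spinor norm $e(y)$. Multiplying it on the right by a rotation of $x^\perp\otimes\DQ_{p_0}$, we change its spinor norm to $c$. So $(*)$ holds.

Conversely, suppose that $X$ meets the other sheet. By Proposition \ref{prop-dense} it does so in infinitely many points, hence in a point $y\ne-x$. Then $(x,y)>-N$, so $e(y)<0$ and $(e(y),-d)_\infty=-1$. Hilbert's reciprocity law yields a prime $p$ with $(e(y),-d)_p=-1$.
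\end{proof}

\section{The block decomposition}

We now combine the last two sections to prove the main theorem. The case $|I|=2$ is contained in Theorem \ref{thm-hyp} below.

\begin{theorem}\label{thm-main}
Suppose that $|I|\ge3$, and let $C=C(x)$ be a rational Casimir class.
\begin{enumerate}
\item Suppose that $C$ is not one-sided. Then any two points of $C^\circ$ are connected by at most three imaginary edges. If $A$ has a principal submatrix of affine type, then $C$ is a single linkage class. Otherwise the linkage classes in $C$ are $C^\circ$, if it is non-empty, and the single invariant points.
\item Suppose that $C$ is one-sided. Then the linkage classes in $C$ are the $W(x)$-orbits, and they are non-critical.
\item If $\rk A\ge4$, then $C$ is not one-sided. If $\rk A=3$ and $C$ is timelike, then $C$ is one-sided if and only if the condition in Proposition \ref{prop-sheets}(2) fails for $L=\ol Q$ and $\ol x$.
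\end{enumerate}
\end{theorem}

\subsection{Imaginary edges}\label{sec-edges}

Fix a rational Casimir class $C=C(x)$ and an interior plane $H$. Let $D\geq1$ be a common denominator of the numbers $\langle x,\alpha_i^\vee\rangle$. Then $Wx\subset x+\frac1DQ$, so the coset $x+Q$ has only finitely many $W$-conjugates. We replace the element $g$ of Section \ref{sec-planes} by a positive power that preserves $x+Q$, and $\eps$ by the same power. Then $g$ permutes $C$.

For $y\in C$ we set
\[
a(y)=(y,v_-),\qquad b(y)=(y,v_+).
\]
These are real numbers whose signs are preserved by $g$. By \eqref{eq-irr} they are both non-zero unless $y\perp H$. We call $y$ \emph{positive} if both are positive and \emph{negative} if both are negative.

\begin{lemma}\label{lem-key}
Let $y,z\in C$. If $a(y)>0>b(z)$, then $g^{-2k}z-y$ and $z-g^{2k}y$ lie in $\Delta_+^\im$ for all large $k$. If $b(y)>0>a(z)$, then the same holds with $g^{-1}$ in place of $g$.
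\end{lemma}

\begin{proof}
The vector $\gamma_k=g^{-k}z-g^ky$ lies in $Q$. By \eqref{eq-g} we have
\[
\lim_{k\to\infty}\eps^{-k}\gamma_k=a(y)v_+-b(z)v_-\in H^+\subset\CZ.
\]
As $\CZ$ is an open cone, $\gamma_k\in\CZ\cap Q\subset\Delta_+^\im$ for large $k$. Now apply $g^{-k}$ and $g^k$. The second statement follows by symmetry.
\end{proof}

Suppose that $C$ contains a positive point $y^+$ and a negative point $y^-$. Then for $y\in C$ and all large $k$ there is an imaginary edge between $y$ and
\begin{equation}\label{eq-edges}
\begin{cases}
g^{-2k}y^-,&\text{if }a(y)>0,\\
g^{-2k}y^+,&\text{if }a(y)<0,\\
g^{2k}y^+,&\text{if }b(y)<0.
\end{cases}
\end{equation}

\subsection{Positive and negative points}

\begin{lemma}\label{lem-signs}
Suppose that $|I|\ge3$, that $C$ is not one-sided and that $C^\circ\neq\emptyset$. Then $C$ contains positive and negative points. The negative points do not all lie in one coset of $H$.
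\end{lemma}

\begin{proof}
We may assume $x\in C^\circ$. We regard $H$ as a subspace of $\ol E$. By Lemma \ref{lem-sig} there is a vector $u_1\in\ol E$ orthogonal to $H$ with $|u_1|^2=2$. Then $u=u_1-v_+-v_-$ is isotropic, does not lie in $H$, and satisfies $(u,v_\pm)=1$.

Suppose first that $(x,E_0)=0$, so that $\ol x\ne0$. If $s=1$ and $|\ol x|^2\le0$, then the image of $C$ meets both halves. For $|\ol x|^2<0$ this is our assumption. For $|\ol x|^2=0$ the image contains $(1-n)\ol x$ for every integer $n$ with $n\ol x\in\ol Q$. So in all cases Proposition \ref{prop-dense} yields sequences $y_k^\pm\in C$ and $t_k^\pm>0$ with $t_k^\pm\to0$ and $t_k^\pm\ol{y_k^\pm}\to\pm u$. For large $k$ the point $y_k^+$ is positive and $y_k^-$ is negative. As $u\notin H$, the $y_k^-$ leave every coset of $H$.

Now suppose that $(x,\delta)\ne0$ for some $\delta\in Q\cap E_0$. Choose $\gamma_0\in Q$ with $(\gamma_0,v_\pm)>0$ whose image in $\ol E$ is not in $H$. For $\gamma=\pm k\gamma_0$ with $k$ sufficiently divisible, the point
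\[
x+\gamma-\frac{2(x,\gamma)+|\gamma|^2}{2(x,\delta)}\,\delta
\]
lies in $C$. For large $k$ these points have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) Let $y,y'\in C^\circ$. By Lemma \ref{lem-generic} we can choose $H$ orthogonal to neither of them. By Lemma \ref{lem-signs} the edges \eqref{eq-edges} are available. If $a(y)$ and $a(y')$ have the same sign, then $y$ and $y'$ have a common neighbour. If $a(y)>0>a(y')$, then $y'$ is adjacent to a positive point, and this point has a common neighbour with $y$.

Let $y\in C$ be invariant. Then $|y+\gamma|^2-|y|^2=|\gamma|^2$ for $\gamma\in Q$. So the neighbours of $y$ are the points $y+\delta$ with $\delta$ an isotropic root. They are non-invariant, as $E_0\cap E_+=\{0\}$. By (F3) they exist if and only if $A$ has a principal submatrix of affine type.

(2) If $\ol y$ and $\ol{y'}$ lie on the same sheet, then $|y-y'|^2\ge0$, with equality only if $y-y'\in E_0$. So $y-y'$ is not an imaginary root.

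(3) This is Proposition \ref{prop-sheets}.
\end{proof}

In finite type, and in affine type at negative level, antidominant Verma modules are simple. This fails here in a strong sense.

\begin{corollary}
Suppose that $\rk A\ge4$, and let $x\in\fh^*$ be integral. Then $M_x$ is simple if and only if $x$ is invariant and $A$ has no principal submatrix of affine type. In all other cases $M_x$ has zero socle.
\end{corollary}

\begin{proof}
For invariant $x$ the first statement follows from Theorem \ref{thm-KK} and the description of the neighbours of $x$ given above. Let $x$ be non-invariant. If $(x,\alpha_i)>0$ for some $i$, then $M_x$ contains $M_{s_{\alpha_i}x}$. Otherwise $x$ is negative, since the vectors $v_\pm$ of an interior plane have support $I$ by \eqref{eq-irr}. Then $M_x$ contains $M_{g^{2k}y^+}$ for large $k$, by Lemmas \ref{lem-key} and \ref{lem-signs}.

Finally, a simple submodule of $M_x$ is a simple Verma module $M_y$ with $y$ linked to $x$. By the first statement $y$ forms a linkage class by itself, so $x=y$.
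\end{proof}

\subsection{Hyperbolic algebras}

Suppose that $A$ is hyperbolic, i.e.\ that each proper connected subdiagram is of finite or affine type. Then $E$ has signature $(|I|-1,1)$, and the imaginary roots are precisely the non-zero $\gamma\in Q$ with $|\gamma|^2\le0$ \cite[\S5.10]{Kac90}.

For an arbitrary $x\in\fh^*$ we set
\[
V=\{\gamma\in Q\otimes\DQ\mid(x,\gamma)\in\DQ\},\qquad L=V\cap Q.
\]
Then $C(x)\subset x+L$, and $L$ contains the roots that define $W(x)$.

\begin{theorem}\label{thm-hyp}
Let $A$ be hyperbolic and $x\in\fh^*$.
\begin{enumerate}
\item If $V$ is positive definite, the linkage classes in $C(x)$ are the $W(x)$-orbits.
\item If $V$ is degenerate, let $\delta$ generate the radical of $L$. The linkage class of $y\in C(x)$ is $W(x)y$ if $(x,\delta)\ne0$, and $W(x)y+\DZ\delta$ if $(x,\delta)=0$.
\item Otherwise $V$ has signature $(m-1,1)$ for some $m\ge1$. Let $x'\in V$ represent the linear form $(x,\cdot)$ on $V$, and set $N=|x'|^2$. Identify $C(x)$, by translation, with $X=\{y\in x'+L\mid|y|^2=N\}$. Then $C(x)$ is a single linkage class, except in the following two cases.
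\begin{enumerate}
\item If $N<0$ and $X$ lies on one sheet, the classes are the $W(x)$-orbits. This does not happen for $m\ge4$. For $m=3$ it is decided by Proposition \ref{prop-sheets}(2).
\item If $N>0$, $m=2$ and $W(x)$ is trivial, the classes are the non-empty intersections of $X$ with the two branches of the hyperbola.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) the lattice $L$ contains no imaginary root. In case (2) it is positive semidefinite, and its imaginary roots are the non-zero multiples of $\delta$. Moreover, $(y,\delta)=(x,\delta)$ for $y\in C(x)$, and $W(x)$ fixes $\delta$. This gives (1) and (2).

In case (3), two distinct points $y,y'\in X$ are joined by an imaginary edge if and only if $(y,y')\ge N$. For $N<0$ this means that they lie on different sheets, which settles this case.

Let $N=0$. Points in different halves are joined, and if $0\in X$, then $0$ is joined to all other points. If $X$ contains some $y\ne0$, then it meets both halves, since it contains $(1-n)y$ whenever $ny\in L$. So $X$ is connected.

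Let $N>0$ and $m\ge3$. For linearly independent $y,y'\in X$, Lemma \ref{lem-null} and Proposition \ref{prop-dense} yield points $z\in X$ for which $(y,z)$ and $(y',z)$ are arbitrarily large. These are common neighbours of $y$ and $y'$. As $X$ is infinite, $y$ and $-y$ are connected through a third point, if both lie in $X$.

Finally let $N>0$ and $m=2$. Then $(y,y')\ge N$ if and only if $y$ and $y'$ lie on the same branch. Each reflection in $W(x)$ interchanges the two branches.
\end{proof}

\subsection{Two examples}

For $E_{10}$ the root lattice is even unimodular of signature $(9,1)$, and the diagram contains an affine one. So $\lambda\mapsto|\lambda+\rho|^2$ induces a bijection between the integral blocks and the even integers. For instance, $-2\rho$ is a positive imaginary root, and $M(0)$ embeds into $M(-2\rho)$.

The bound $\rk A\ge4$ cannot be lowered, even for regular integral weights. Let $|I|=3$ and $a_{ij}=-2$ for all $i\ne j$. This matrix is hyperbolic. We describe a weight by its values $(k,l,n)$ on the simple coroots. Its norm is $-\frac12(kl+ln+nk)$, and $Q$ consists of the triples congruent to $(0,0,0)$ or $(2,2,2)$ modulo $4$.

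Let $x=(2,2,3)$, and suppose that $y\in C(x)$ lies on the other sheet. Then a positive multiple of $y$ is in $\Delta_+^\im$. So $-y$ is $W$-conjugate to a non-negative solution of $kl+ln+nk=16$ that is congruent to $(2,2,1)$ or $(0,0,3)$ modulo $4$. Up to order, the non-negative solutions are
\[
(0,1,16),\quad(0,2,8),\quad(0,4,4),\quad(2,2,3),
\]
and none of them qualifies. Hence $C(x)$ is one-sided, and the linkage class of $x$ is the non-critical class $Wx$.

\section{The center of a deformed block}

Theorem \ref{thm-main} says that the Casimir eigenvalue is the only invariant of a large block. We now prove the corresponding statement for central operators. The method of deforming the highest weight and restricting to hyperplanes is taken from \cite{Fie03}, where non-critical blocks are treated. See \cite{Kub13} for restricted affine blocks at the critical level.

\subsection{The deformed category $\CO$}

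Let $S=S(\fh)$ be the algebra of polynomial functions on $\fh^*$, and let $\hS$ be its completion at $0$. For $y\in\fh^*$ we denote by $\ell_y\in S$ the linear function $(y,\cdot)$. We denote by $\phi\in S$ the function $t\mapsto|t|^2$.

The category $\CO_{\hS}$ consists of the $\fg\otimes\hS$-modules $M=\bigoplus_{\lambda\in\fh^*}M^\lambda$ that are locally $\fb$-finite over $\hS$ and such that $h\in\fh$ acts on $M^\lambda$ by $\lambda(h)+h\in\hS$. Let $\hM_y$ be the deformed Verma module with highest weight $y-\rho$. By \cite{Fie03} (see \cite[\S\S2.2--2.3]{Fie06}), the blocks $\CO_{\hS,\Lambda}$ of $\CO_{\hS}$ are again indexed by the linkage classes. Moreover, each object of $\CO_{\hS,\Lambda}$ is a quotient of a direct sum of modules that have a finite filtration by modules $\hM_y$ with $y\in\Lambda$.

From now on let $|I|\ge3$. Let $C=C(x)$ be a rational Casimir class that is not one-sided and has $C^\circ\ne\emptyset$. Let $\Lambda$ be the linkage class containing $C^\circ$. The operator
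\[
T=\tfrac12\bigl(\Omega+|\rho|^2-|x|^2-\phi\bigr)
\]
lies in the \emph{center} of $\CO_{\hS,\Lambda}$, i.e.\ in the endomorphism ring of the identity functor. It acts on $\hM_y$ by $\ell_y$. So each element of each object is annihilated by a product of factors $T-\ell_y$. By Weierstrass division, all power series in $T$ over $\hS$ act on $\CO_{\hS,\Lambda}$.

\begin{theorem}\label{thm-center}
The natural map from $\hS[[T]]$ to the center of $\CO_{\hS,\Lambda}$ is an isomorphism.
\end{theorem}

\subsection{Congruences along hyperplanes}

An element $\zeta$ of the center acts on $\hM_y$ by a scalar $\zeta_y\in\hS$.

\begin{lemma}\label{lem-cong}
The element $\zeta$ is determined by the family $(\zeta_y)_{y\in\Lambda}$. If $y$ and $y'$ are adjacent, then $\zeta_y\equiv\zeta_{y'}\bmod\ell_{y-y'}$.
\end{lemma}

\begin{proof}
Suppose that all $\zeta_y$ vanish, and let $P$ have a finite filtration by modules $\hM_y$. Over the quotient field of $\hS$, each generalized eigenspace of $T$ in $P$ is filtered by copies of a single Verma module, hence is a direct sum of such. So the images of the homomorphisms $\hM_y\to P$ span a submodule with torsion quotient. As $P$ is torsion free, $\zeta$ vanishes on $P$. Hence $\zeta=0$.

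Let $y$ and $y'$ be adjacent with $\gamma=y-y'\in E_+$. For each $t\in\fh^*$ with $(t,\gamma)=0$, the points $y+t$ and $y'+t$ are adjacent, so $M_{y'+t}$ embeds into $M_{y+t}$. Homomorphisms between these two modules are the solutions of a finite linear system whose coefficients are polynomial in $t$. Therefore this system has a non-zero solution over the domain $S/\ell_\gamma S$. We obtain a non-zero homomorphism $\hM_{y'}\to\hM_y/\ell_\gamma\hM_y$. Its target is free over the domain $\hS/\ell_\gamma\hS$, which gives the congruence.
\end{proof}

\subsection{Interpolation}

We grade $S[T]$ by giving $\fh$ and $T$ the degree $1$.

\begin{proposition}\label{prop-interp}
Let $(f_y)_{y\in\Lambda}$ be a family of homogeneous elements of $S$ of degree $n$ with $f_y\equiv f_{y'}\bmod\ell_{y-y'}$ for all adjacent $y,y'$. Then there is a homogeneous $F\in S[T]$ of degree $n$ with $f_y=F(\ell_y)$ for all $y\in\Lambda$.
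\end{proposition}

\begin{proof}
We call $y\ne y'$ \emph{compatible} if $f_y\equiv f_{y'}\bmod\ell_{y-y'}$. Fix an interior plane $H$ and use the notation of Section \ref{sec-edges}. By \eqref{eq-g}, the $g$-orbit of a point of $C$ that is not orthogonal to $H$ is an infinite subset of a hyperbola. In particular, no three of its points are collinear.

\emph{Step 1. Any two distinct positive points $y,y'$ are compatible.} By Lemma \ref{lem-signs} there is a negative point $z$ with $y\notin z+H$. For large $k$ the point $z_k=g^{-2k}z$ is adjacent to both $y$ and $y'$. Any three of the $z_k$ span the affine plane $z+H$, so an affine plane through $y$ contains at most two of them. Hence the subspaces $(y-y')^\perp\cap(y-z_k)^\perp$ include infinitely many distinct hyperplanes of $(y-y')^\perp$. On each of them we have $f_y=f_{z_k}=f_{y'}$. So $f_y-f_{y'}$ vanishes on $(y-y')^\perp$.

\emph{Step 2. There is $F$ with $f_y=F(\ell_y)$ on the $g$-orbit of a positive point $y^+$.} Enumerate this orbit as $y_0,y_1,\dots$ and set $F_0=0$. Suppose that $F_j$ is homogeneous of degree $n$ with $F_j(\ell_{y_i})=f_{y_i}$ for $i<j$. By Step 1, $f_{y_j}-F_j(\ell_{y_j})$ is divisible by $\ell_{y_j}-\ell_{y_i}$ for each $i<j$. These linear forms are pairwise non-proportional. So
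\[
f_{y_j}-F_j(\ell_{y_j})=c_j\prod_{i<j}(\ell_{y_j}-\ell_{y_i})
\]
with $c_j\in S$ homogeneous of degree $n-j$. We set $F_{j+1}=F_j+c_j\prod_{i<j}(T-\ell_{y_i})$. For $j>n$ we have $c_j=0$, so we can take $F=F_{n+1}$.

\emph{Step 3. We have $f_y=F(\ell_y)$ for all $y\in C$ not orthogonal to $H$.} Such a point is compatible with infinitely many $y_j$. This follows from Step 1 if $y$ is positive, and from \eqref{eq-edges} otherwise. So $f_y-F(\ell_y)$ is divisible by infinitely many pairwise non-proportional linear forms, and hence vanishes.

\emph{Step 4. The remaining points.} Let $y\in C^\circ$. By Lemma \ref{lem-generic} there is an interior plane $H'$ orthogonal to none of $y,y_0,\dots,y_n$. Steps 1--3 for $H'$ yield a polynomial $F'$. The difference $F-F'$ has degree at most $n$ in $T$ and has the $n+1$ roots $\ell_{y_0},\dots,\ell_{y_n}$. So $F=F'$ and $f_y=F(\ell_y)$.

Finally let $y\in\Lambda$ be invariant. Then there is an isotropic root $\delta$. Choose an interior plane $H'$ that is not orthogonal to $\delta$, with element $g'$. The points $y+g'^k\delta\in C^\circ$ are adjacent to $y$, and no three of them are collinear. We conclude as in Step 3.
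\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-center}]
Let $\zeta$ be in the center. As the $\ell_{y-y'}$ are linear, the congruences of Lemma \ref{lem-cong} hold for each homogeneous component of the $\zeta_y$. Applying Proposition \ref{prop-interp} in each degree, we obtain $F\in\hS[[T]]$ with $\zeta_y=F(\ell_y)$ for all $y\in\Lambda$. By Lemma \ref{lem-cong} we have $\zeta=F(T)$.

If $F(T)$ acts by zero, then each homogeneous component of $F$ is a polynomial in $T$ with infinitely many roots $\ell_y$. Hence $F=0$.
\end{proof}

\end{document}
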